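\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cr}{Cr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Divergent Green's lines]{Divergent Green's lines\\ and the Brelot--Choquet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
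We give a negative answer to the Brelot--Choquet problem, which asks whether almost every Green's line converges in the Martin compactification. We construct a Riemann surface, with a complete conformal metric of bounded geometry, on which almost every Green's line diverges, whatever the pole. A bounded harmonic function on this surface also fails to have limits along these lines. The surface can be taken arbitrarily close to satisfying Widom's condition, under which the answer is known to be affirmative. For $n\geq3$ we construct complete conformally flat metrics on $\RR^n$ with a Green's function that has no critical points and not a single convergent line.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $(M,g)$ be a noncompact Riemannian $n$-manifold that carries a positive Green's function, and let $\cG$ be the minimal one, normalized by
\[
\Delta_g\cG(\cdot,y)=-|\SS^{n-1}|\,\delta_y\,.
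\]
The \emph{Green's lines} with pole $y$ are the maximal integral curves of $-\nabla_g\cG(\cdot,y)$ that issue from $y$. The flux of this vector field defines a finite measure on the set of lines, called the Green measure, to which the words ``almost every line'' refer. A line is \emph{regular} if $\cG(\cdot,y)$ tends to zero along it.

These curves were introduced by Brelot and Choquet~\cite{BC51} as a substitute for the radii of the disk, in a class of spaces that includes all Riemann surfaces with a Green's function. They proved that almost every line is regular. Later work has dealt with the limits of functions of finite Dirichlet integral along the lines~\cite{Go59}, with convergence in the Kuramochi compactification~\cite{Ma64}, with Fatou's theorem and Hardy spaces on infinitely connected surfaces~\cite{Pa58,Ha76,Ha83}, and with the dynamics of the gradient field~\cite{EP12,EP13}.

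Our subject is the relation between Green's lines and the Martin compactification $\widehat M$. Almost every Brownian path converges in $\widehat M$, and a bounded harmonic function has a limit along almost every path (see e.g.~\cite{Do84}). Green's lines and Brownian paths from $y$ first reach a compact level set of $\cG(\cdot,y)$ with the same distribution, so one may expect the lines to behave likewise. Whether almost every Green's line converges in $\widehat M$ is the \emph{Brelot--Choquet problem}~\cite{Br55,Ha83}. The strongest affirmative result we know is due to Hasumi~\cite{Ha76}, \cite[Chapter VI]{Ha83}. It covers the Riemann surfaces whose Green's function $G$ tends to zero at infinity and satisfies Widom's condition~\cite{Wi71}
\begin{equation}\label{Widom}
\sum_{z\in\Cr(G)}G(z)<\infty\,.
\end{equation}
To our knowledge the general problem has remained open.

Our first theorem shows that the answer is negative. It also shows that the function summed in~\eqref{Widom} cannot be replaced by one of smaller order.

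\begin{theorem}\label{T:surface}
Let $\psi:(0,\infty)\to[0,\infty)$ satisfy $\psi(t)/t\to0$ as $t\to0$. There exist a complete oriented Riemannian surface $(M,g)$ of bounded geometry, a point $o\in M$ and a harmonic function $h:M\to(-1,1)$ such that:
\begin{enumerate}
\item For every pole $y\in M$, almost every Green's line has no limit in $\widehat M$, and $h$ has no limit along it.
\item The Martin boundary is an arc. Every regular Green's line with pole $o$ accumulates at all the points of this arc, and the cluster set of $h$ along the line is $[-1,1]$.
\item $G:=\cG(\cdot,o)$ tends to zero at infinity and $\sum_{z\in\Cr(G)}\psi(G(z))<\infty$.
\end{enumerate}
\end{theorem}

Harmonic functions, Green's lines and $\widehat M$ depend only on the conformal structure of a surface, so this is a counterexample in the original setting of the problem. It shows in addition that Fatou's theorem fails along Green's lines.

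The surface has infinite genus, and its Green's function has infinitely many critical points. The second theorem shows that neither topology nor critical points are needed in higher dimensions.

\begin{theorem}\label{T:ball}
For each $n\geq3$ there is a smooth complete metric on the unit ball of $\RR^n$, conformal to the Euclidean one, with the following properties:
\begin{enumerate}
\item The minimal Green's function with pole at the origin has no critical points and tends to zero at infinity, so that all its lines are regular.
\item None of these lines converges in the Martin compactification.
\item There is a harmonic function with values in $(-1,1)$ whose cluster set along each of these lines is $[-1,1]$.
\end{enumerate}
\end{theorem}

The starting point of the proofs is the method by which Enciso and Peralta-Salas prescribe the critical points and level sets of Green's functions~\cite[Section~5]{EP12}. They observe that a region where the conformal factor is very large behaves as a perfect conductor, and they justify this by an energy argument. They use one conductor to reshape the Green's function. We use infinitely many, placed so that the Green's function does not notice them while the other harmonic functions do.

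The conductors are arranged in spherical shells of hyperbolic space, which we call polarizers. A polarizer with axis $e$ short-circuits the directions that make the same angle with $e$. On linear functions it therefore acts as the orthogonal projection onto $e$. If the axes of successive shells turn by angles $\delta_k$ with $\sum\delta_k^2<\infty$ and $\sum\delta_k=\infty$, the product of the projections drags a vector forever while hardly shortening it. Thus a Martin kernel keeps turning, whereas the Green's lines stay on their rays.

Three further ingredients are borrowed. The dragging of a vector by projections is familiar from quantum mechanics~\cite{AV80}. To hide the conductors we adapt the neutral coated inclusions of Hashin and Shtrikman~\cite{HS62,Mi02}. In dimension two, where conformal factors have no effect, we replace the conductors by radial slits identified by a reflection. This device goes back to T\^oki~\cite{To52,AS60}, who used it to make all bounded harmonic functions constant.

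Section~\ref{S:prelim} defines polarizers and gives two preliminary lemmas. Section~\ref{S:chains} studies the harmonic functions on a manifold with infinitely many polarizers. Sections~\ref{S:surfaces} and~\ref{S:conformal} construct polarizers for $n=2$ and $n\geq3$, and prove Theorems~\ref{T:surface} and~\ref{T:ball} respectively.

A word on notation. We write $\SS$ for $\SS^{n-1}$, $\Cr(G)$ for the critical set of $G$, and $\|\cdot\|_E$ for the supremum norm on a set $E$. For a function $f$ on $\SS$, $\|f\|_{C^2}$ is the largest of the suprema of $|f|$, $|\nabla f|$ and the operator norm of $\nabla^2f$. Bounded geometry means bounded curvature and positive injectivity radius. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Preliminary results on Martin kernels and polarizers}\label{S:prelim}

Fix $o\in M$, and set $G:=\cG(\cdot,o)$ and $K(y,z):=\cG(y,z)/G(z)$. A sequence $(z_j)$ that leaves every compact set converges in $\widehat M$ if and only if $K(\cdot,z_j)$ converges pointwise, or equivalently locally uniformly. The boundary points are identified with the limit functions~\cite{Ma41}. Divergence will be detected by means of the following standard fact.

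\begin{lemma}\label{L:Martin}
Assume that $G$ tends to zero at infinity. For each compact set $E$ one has $\cG(\cdot,y)\leq CG$ outside a compact set, uniformly in $y\in E$. If $w\in C^\infty(M)$ is harmonic outside a compact set and tends to zero at infinity, then $w/G$ extends continuously to $\widehat M$.
\end{lemma}
\begin{proof}
For the first claim, compare $CG$ with the Dirichlet Green's functions of an exhaustion, outside a compact neighborhood of $E\cup\{o\}$. Now let $\mu:=-\Delta_gw/|\SS|$, which has compact support. The function $w-\int\cG(\cdot,y)\mu(y)\,\dd V_g(y)$ is harmonic and tends to zero at infinity, so it vanishes. Hence $w/G=\int K(y,\cdot)\mu(y)\,\dd V_g(y)$.
\end{proof}

All our manifolds are modifications of hyperbolic space $\HH^n$, which we view as the unit ball with center $o$. In the coordinates $x:=-\log|z|$ and $\xi:=z/|z|$, its metric and its Green's function with pole $o$ are
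\[
g_0=\frac{\dd x^2+g_\SS}{\sinh^2x}\,,\qquad t=\int_0^x\sinh^{n-2}x'\,\dd x'\,.
\]
Infinity corresponds to $t\to0$. We write $x(T)$ for the value of $x$ at which $t=T$, and we regard $b:=\sinh^{4-2n}x$ as a function of $t$. Then
\begin{equation}\label{Lap}
\Delta_{g_0}u=b\,|\nabla t|_{g_0}^2\,\big(u_{xx}-(n-2)\coth x\;u_x+\Delta_\SS u\big)\,.
\end{equation}
Since $t\leq x\sinh^{n-2}x$, we also have
\begin{equation}\label{bt}
b\,t\,\dd t\leq x\,\dd x\,.
\end{equation}

The \emph{mirrors} of a vector $e\in\SS$ are the reflections in the hyperplanes through the origin that contain $e$. A function on $\SS$ is \emph{zonal} about $e$ if it is invariant under all of them, that is, if it depends only on $\langle e,\xi\rangle$.

\begin{definition}\label{D:pol}
Let $e\in\SS$, $\ep>0$ and $0<s<s^*<s'$. Let $(N,g)$ be a smooth connected Riemannian manifold obtained from $\HH^n$ by replacing a compact subset of $\{s<t<s'\}$ with another compact set. We call $N$ an \emph{$\ep$-polarizer} with axis $e$ and levels $(s,s^*,s')$ if the following conditions hold.
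\begin{enumerate}
\item[(P1)] The function $t$ extends from the unchanged part to a harmonic function $G$ on $N\setminus\{o\}$. We call $\{s\leq G\leq s'\}$ the \emph{shell}. For all but finitely many $\xi$, the integral curve of $-\nabla_gG$ that enters the shell at $(s',\xi)$ leaves it at $(s,\xi)$. The remaining curves end at critical points.
\item[(P2)] There is a continuous function $q\geq0$, supported in $[s,s']$ and with $\int q(t)\,t\,\dd t\leq\ep$, with the following property. For each smooth zonal $f$ there is a smooth function $F$ on $N\setminus\{o\}$, equal to $f(\xi)$ outside the shell, such that
\[
\max\Big\{|\Delta_gF|,\frac{|\Delta_g(GF)|}{G}\Big\}\leq\|f\|_{C^2}\big((n-1)b(G)+q(G)\big)|\nabla_gG|_g^2\,.
\]
\item[(P3)] Each mirror of $e$ extends to an isometric involution of $N$ that preserves $G$. Let $u$ be harmonic near the shell and odd under one of these mirrors. If $|u|\leq1$ on the shell, then $|u|\leq\ep$ on $\{G=s^*\}$. If $|u|\leq G$ on the shell, then $|u|\leq\ep G$ on $\{G=s^*\}$.
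\end{enumerate}
\end{definition}

Outside the shell, the inequality in (P2) follows from~\eqref{Lap}. Condition (P3) says that the shell stops odd functions. The next lemma shows that, by (P2), it lets zonal ones through.

\begin{lemma}\label{L:barrier}
Let $N$ be an $\ep$-polarizer, and let $f$ and $F$ be as in \textup{(P2)}. Let $\Omega:=\{T_1<G<T_2\}$, where $0<T_1\leq s$ and $T_2\geq s'$, and set
\[
Q:=\|f\|_{C^2}\Big(\ep+\frac{n-1}2\,x(T_2)^2\Big)\,.
\]
Suppose that $u$ and $H$ are harmonic in $\Omega$ and continuous in $\overline\Omega$.
\begin{enumerate}
\item If $|u-f|\leq H$ on $\pd\Omega$, then $|u-F|\leq H+Q$ in $\Omega$.
\item If $|u-Gf|\leq H$ on $\pd\Omega$, then $|u-GF|\leq H+QG$ in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\bar q:=\|f\|_{C^2}((n-1)b+q)$. By~\eqref{bt}, $\int_0^{T_2}\bar q(t)\,t\,\dd t\leq Q$. The functions
\[
B_1:=\int_0^{T_2}\min\{G,t\}\,\bar q(t)\,\dd t\,,\qquad B_2:=\int_0^{T_2}\min\{G,t\}\,t\,\bar q(t)\,\dd t
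\]
thus satisfy $0\leq B_1\leq Q$ and $0\leq B_2\leq QG$. As $G$ is harmonic,
\[
\Delta_gB_1=-\bar q(G)|\nabla_gG|_g^2\,,\qquad\Delta_gB_2=-G\,\bar q(G)|\nabla_gG|_g^2\,.
\]
Hence $H+B_1\pm(u-F)$ and $H+B_2\pm(u-GF)$ are superharmonic in $\Omega$, and the minimum principle gives both claims.
\end{proof}

\section{Chains of polarizers}\label{S:chains}

In this section we assume that $\ep$-polarizers exist for every $\ep$ and every axis, with $s'$ arbitrarily small. This is proved in Propositions~\ref{P:slits} and~\ref{P:rings}.

Let $(e_k)_{k\geq1}$ be a sequence in $\SS$ such that
\begin{equation}\label{axes}
\sum_k\dist(e_k,e_{k+1})^2<\infty\quad\text{and every point of $\SS$ is a cluster point of $(e_k)$.}
\end{equation}
Such sequences exist: since the harmonic series diverges, steps of length at most $1/k$ suffice to visit each point of a countable dense set infinitely often. We set
\[
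f_k(\xi):=\langle e_k,\xi\rangle\,,\qquad c_k:=\langle e_k,e_{k+1}\rangle\,,\qquad\ep_k:=2^{-k}\,.
\]
Note that $\|f_k\|_{C^2}=1$, and that $\prod_{j\geq k}c_j\to1$ as $k\to\infty$ by~\eqref{axes}.

Fix $s_0\in(0,1]$ with $(n-1)x(s_0)^2\leq1$. Once $s_{k-1}$ is known, we choose an $\ep_ks_{k-1}^2$-polarizer $N_k$ with axis $e_k$ and levels $(s_k,s_k^*,s_k')$, and a number $\tau_k$, so that
\begin{equation}\label{scales}
\tau_k=\ep_ks_{k-1}\,,\qquad s_k'\leq\ep_k\tau_k\,,\qquad(n-1)\,x(s_k)^2\leq\ep_k\,.
\end{equation}
The shells are disjoint, so all of them can be inserted in $\HH^n$ at once. We call the resulting manifold $(M,g)$ a \emph{chain}. Its region $\{s'_{k+1}\leq G\leq s_{k-1}\}$ coincides with the corresponding region of $N_k$, so the mirrors of $e_k$ act on it. The level sets $\Sigma_k:=\{G=\tau_k\}$ are round spheres between the shells, and we identify them with $\SS$.

The function $G$ is positive and tends to zero at infinity, so $G=\cG(\cdot,o)$. The chain is complete, because a divergent path must cross all but finitely many of the hyperbolic regions $\{\tau_k\leq G\leq s_{k-1}\}$, whose widths are bounded below. By (P1), a regular Green's line with pole $o$ meets all the spheres $\Sigma_k$ at the same point $\xi$.

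We first describe the effect of one shell. Bounded functions are controlled from the outside in, and functions dominated by $G$ from the inside out.

\begin{lemma}\label{L:step}
Let $|a|\leq1$ and $k\geq2$. The functions below are assumed to be continuous in the stated regions and harmonic in their interiors.
\begin{enumerate}
\item If $|u|\leq1$ in $\{\tau_{k+1}\leq G\leq s_{k-1}\}$, then
\[
\|u-ac_kf_k\|_{\Sigma_k}\leq\|u-af_{k+1}\|_{\Sigma_{k+1}}+6\ep_k\,.
\]
\item If $|w|\leq G$ in $\{s'_{k+1}\leq G\leq\tau_k\}$, then
\[
\|w/G-ac_{k-1}f_k\|_{\Sigma_{k+1}}\leq\|w/G-af_{k-1}\|_{\Sigma_k}+6\ep_k\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ denote the norm on the right-hand side. By~\eqref{scales}, we have $Q\leq2\ep_k$ in both applications of Lemma~\ref{L:barrier} below.

(i) Choose a mirror of $e_k$ that reverses $e_{k+1}-c_ke_k$, and split $u=u^++u^-$ into its even and odd parts. Both are harmonic and bounded by $1$. The even part of $f_{k+1}$ is $c_kf_k$, so $|u^+-ac_kf_k|\leq E$ on $\Sigma_{k+1}$. Lemma~\ref{L:barrier}(i) with $H=E+2G/s_{k-1}$ gives
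\[
\|u^+-ac_kf_k\|_{\Sigma_k}\leq E+4\ep_k\,.
\]
By (P3), $|u^-|\leq\ep_k$ on $\{G=s_k^*\}$. The maximum principle then gives $|u^-|\leq\ep_k+G/s_{k-1}$ where $G\geq s^*_k$. Hence $|u^-|\leq2\ep_k$ on $\Sigma_k$.

(ii) Use a mirror of $e_k$ that reverses $e_{k-1}-c_{k-1}e_k$, and split $w=w^++w^-$. Lemma~\ref{L:barrier}(ii) with $H=EG+2s'_{k+1}$ gives
\[
\|w^+/G-ac_{k-1}f_k\|_{\Sigma_{k+1}}\leq E+3\ep_k\,.
\]
By (P3) and the maximum principle, $|w^-|\leq\ep_kG+s'_{k+1}$ where $G\leq s_k^*$. Therefore
\begin{equation}\label{odd}
\|w^-/G\|_{\Sigma_{k+1}}\leq2\ep_k\,,
\end{equation}
and the claim follows.
\end{proof}

\begin{theorem}\label{T:chain}
On any chain the following statements hold.
\begin{enumerate}
\item There is a harmonic function $h:M\to(-1,1)$ with $\|h-f_k\|_{\Sigma_k}\to0$.
\item For each $\eta>0$ there is a continuous function $V$ on $\widehat M$ such that $\|V-f_k\|_{\Sigma_k}\leq\eta$ for all large $k$.
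\item No regular Green's line with pole $o$ converges in $\widehat M$, and the cluster set of $h$ along each of them is $[-1,1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $h_l$ be the harmonic function in $\{G>\tau_l\}\cup\{o\}$ with boundary values $f_l$. Then $|h_l|\leq1$, and iterating Lemma~\ref{L:step}(i) we get
\[
\Big\|h_l-\Big(\prod_{j=k}^{l-1}c_j\Big)f_k\Big\|_{\Sigma_k}\leq6\sum_{j\geq k}\ep_j=12\ep_k\qquad(2\leq k<l)\,.
\]
A subsequence of $(h_l)$ converges locally uniformly to a harmonic function $h$ with $|h|\leq1$ and $\|h-f_k\|_{\Sigma_k}\to0$. It is not constant, so $|h|<1$. This proves (i).

Next fix a large $m$. Solve the Dirichlet problem in $\{\tau_l<G<\tau_m\}$ with data $\tau_mf_{m-1}$ on $\Sigma_m$ and $0$ on $\Sigma_l$, and let $l\to\infty$ along a subsequence. We obtain a harmonic function $w$ in $\{G<\tau_m\}$ such that $|w|\leq G$ and $w/G=f_{m-1}$ on $\Sigma_m$. By Lemma~\ref{L:step}(ii),
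\[
\Big\|\frac wG-\Big(\prod_{j=m-1}^{k-2}c_j\Big)f_{k-1}\Big\|_{\Sigma_k}\leq12\ep_m\qquad(k>m)\,.
\]
The product is close to $1$ if $m$ is large, and $f_k-f_{k-1}\to0$ uniformly. Let $\chi$ be a smooth function supported in $\{G<\tau_m\}$ and equal to $1$ outside a compact set. By Lemma~\ref{L:Martin}, $V:=\chi w/G$ proves (ii).

Finally, a regular line meets each $\Sigma_k$ at one fixed $\xi$. By~\eqref{axes}, the numbers $f_k(\xi)$ cluster at every point of $[-1,1]$. Hence (iii) follows from (i) and from (ii) with $\eta=1/2$.
\end{proof}

\begin{remark}
The restrictions of $h$ to the level sets of $G$, viewed as functions on the space of lines, do not even converge in measure, because the functions $f_k$ do not.
\end{remark}

\section{Surfaces of infinite genus}\label{S:surfaces}

Here $n=2$, so that $t=x$ and $b=1$. We write $\xi=(\cos\theta,\sin\theta)$. The axis of angle $\alpha$ has a single mirror, $\theta\mapsto2\alpha-\theta$. The inequality in (P2) is conformally invariant, so we may compute in the flat metric $\dd t^2+\dd\theta^2$.

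\begin{proposition}\label{P:slits}
For each $\ep>0$ there is an integer $L$ with the following property. For every axis there are oriented $\ep$-polarizers, with $s'$ arbitrarily small, such that
\begin{equation}\label{count}
\sum_{z\in\Cr(G)}G(z)\leq16L\,.
\end{equation}
Their curvature and injectivity radius satisfy absolute bounds.
\end{proposition}
\begin{proof}
Let $\alpha$ be the angle of the axis, and put $d_j:=2^{-j}\pi$. The $j$-th \emph{row} consists of the $2^{j+1}$ slits
\[
\big\{\theta=\alpha+(i+\tfrac12)d_j\,,\ d_j\leq t\leq\tfrac54d_j\big\}\,,\qquad i\in\ZZ/2^{j+1}\ZZ\,.
\]
The mirror pairs off the slits of a row and fixes none of them. Given a large integer $J$, we cut $\HH^2$ along the rows with $|j-J|<L$, and we identify each point on a bank of a slit with its mirror image. The levels are
\[
s:=\tfrac32d_{J+L}\,,\qquad s^*:=\tfrac32d_J\,,\qquad s':=\tfrac32d_{J-L}\,.
\]

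The left bank of a slit is thereby glued to the right bank of its partner by a translation in $\theta$. We obtain a Riemann surface $N$ on which $G:=t$ is harmonic. Its critical points are the tips of the slits, which are identified in pairs. A ray that contains no slit is still a gradient line, and the other rays end at a tip. This gives (P1). The $j$-th row contributes $2^{j+1}$ critical points, where $G\leq\frac54d_j$, and~\eqref{count} follows.

The slits are geodesic segments. Hence $g_0$ induces on $N$ a hyperbolic metric with cone points of angle $4\pi$ at the tips. The lengths of the slits and their mutual distances are bounded below by an absolute constant. So the cone points have disjoint neighborhoods isometric to one fixed ball in the standard cone. In each of them we smooth the conformal factor in one fixed, rotationally symmetric way. There is then an absolute radius such that every ball of that radius is isometric to a ball in $\HH^2$ or in the smoothed cone. This gives the bounds on the geometry. The mirror is an isometry of $N$, and it fixes the glued slits pointwise.

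We next check (P2). For a slit $I$ in the $j$-th row, at angle $\theta_I$, take a cutoff function $0\leq\chi_I\leq1$ that equals $1$ near $I$ and is supported in
\[
\{|\theta-\theta_I|<d_j/4\,,\ 0.9\,d_j<t<1.4\,d_j\}\,,
\]
with derivatives of order $i\leq2$ bounded by $Cd_j^{-i}$. These boxes are disjoint. For an even function $f$, set
\[
F:=f+\sum_I\chi_I\,\big(f(\theta_I)-f\big)\,.
\]
Near two paired slits $F$ equals the same constant, so it is smooth on $N\setminus\{o\}$. In the boxes we have $|\nabla F|\leq C\|f\|_{C^2}$ and $|\nabla^2F|\leq C\|f\|_{C^2}/t$. We can therefore take $q\leq C/t$, which gives $\int q\,t\,\dd t\leq Cs'\leq\ep$ for large $J$. We also record that
\begin{equation}\label{Ff}
|F-f|\leq s'\sup|f'|\,.
\end{equation}

It remains to prove (P3). An odd function $u$ vanishes on the slits. Let $\omega_j$ be the harmonic measure of the $j$-th row in the band $\{d_j<t<2d_j\}$ with that row removed. After lifting to the plane and rescaling, this is a fixed periodic domain. Hence $\omega_j\geq c$ on $\{t=\frac32d_j\}$, with an absolute constant $c\in(0,1)$. The maximum principle in the band gives
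\[
|u|\leq A\ \Longrightarrow\ |u|\leq A(1-\omega_j)\,,\qquad\quad|u|\leq AG\ \Longrightarrow\ |u|\leq A(G-d_j\omega_j)\,.
\]
In both cases the bound improves by the factor $\lambda:=1-2c/3$ on $\{t=\frac32d_j\}$.

Now let $U_i:=\{\frac32d_{J+i}\leq G\leq\frac32d_{J-i}\}$. For $1\leq i\leq L$, this set contains the bands with $j=J\pm(i-1)$. So a bound of either type on $U_i$ improves by the factor $\lambda$ on the boundary of $U_{i-1}$, and hence on $U_{i-1}$. Since $U_L$ is the shell and $U_0=\{G=s^*\}$, it suffices to choose $L$ with $\lambda^L\leq\ep$.
\end{proof}

We can now prove Theorem~\ref{T:surface}. The proof relies on two technical facts, Lemmas~\ref{L:profile} and~\ref{L:flux}, which are stated and proved after it in the same notation.

\begin{proof}[Proof of Theorem~\ref{T:surface}]
We take axes with angles $\alpha_k$ given by
\[
\alpha_1:=0\,,\qquad\alpha_{k+1}:=\alpha_k+\delta_k\,,\qquad\delta_k:=2^{-\nu}\pi\quad\text{for }2^\nu\leq k<2^{\nu+1}\,.
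\]
They satisfy~\eqref{axes}. We call an index $k$ \emph{late} if $3\cdot2^{\nu-1}\leq k<2^{\nu+1}$ for some $\nu\geq1$. Let $M$ be a chain made of the polarizers of Proposition~\ref{P:slits}. It has bounded geometry.

At the $k$-th step, the integer $L=L_k$ is known before the depth of the shell is chosen. We can thus also require that $16L_k\,\psi(t)/t\leq2^{-k}$ for $t\leq s'_k$. Statement (iii) then follows from~\eqref{count}.

Let $h$ be the function of Theorem~\ref{T:chain}. For $z$ in the \emph{block} $\{\tau_{k+1}<G\leq\tau_k\}$, let $\beta(z)\in[0,\pi]$ be the distance on the circle between $\theta(z)$ and $\alpha_k$. It is well defined on the glued slits too, and $\cos\beta=f_k$ on $\Sigma_k$.

By Lemmas~\ref{L:Martin} and~\ref{L:profile}, for each $y$ there is a continuous function $v^y$ on $[0,\pi]$ such that $K(y,z)-v^y(\beta(z))\to0$ as $z\to\infty$. Hence a sequence $z_j\to\infty$ with $\beta(z_j)\to\beta_0$ converges to a point $\iota(\beta_0)$ of the Martin boundary. The map $\iota$ is continuous. It is onto, because $[0,\pi]$ is compact. The function $V$ of Theorem~\ref{T:chain} satisfies $|V(\iota(\beta_0))-\cos\beta_0|\leq\eta$ with $\eta$ arbitrary, so $\iota$ is injective. The Martin boundary is therefore an arc. Along a regular line with pole $o$, the values of $\beta$ on the circles $\Sigma_k$ cluster at every point of $[0,\pi]$. Together with Theorem~\ref{T:chain}(iii), this proves (ii).

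To prove (i), fix $y$ and let $w:=\cG(\cdot,y)$. Since $w$ tends to zero at infinity and its critical points are isolated, all but countably many lines are regular. Near a noncritical point, the lines are level curves of a harmonic conjugate $w^*$ of $w$, and the Green measure is $|\dd w^*|$. This has two consequences.

First, the set of lines that meet a smooth arc has measure at most the integral of $|\pd_{\mathrm n}w|$ over the arc, where $\pd_{\mathrm n}$ is the normal derivative. Second, for any large $m$, the integral over all lines of their flat length in $\{G<\tau_m\}$ is at most
\[
\int_{\{G<\tau_m\}}|\nabla w|\,\dd t\,\dd\theta\leq(2\pi\tau_m)^{1/2}\Big(\int_{\{G<\tau_m\}}|\nabla w|^2\,\dd t\,\dd\theta\Big)^{1/2}\,.
\]
This is finite, because the Dirichlet integral of $w$ over $\{w<c\}$ is $2\pi c$. So almost every line has finite flat length near infinity.

Fix $\kappa=2^{-\mu}\pi$ with $\mu\geq2$. For large $\nu$ put $k_\nu:=3\cdot2^{\nu-1}+1$ and $k'_\nu:=k_\nu+2^{\nu-\mu}$, so that $\alpha_{k'_\nu}-\alpha_{k_\nu}=\kappa$. Let $E_\nu$ be the set of lines that meet a slit of one of the shells with $k_\nu\leq k<k'_\nu$. For these indices $k-1$ is late. By Lemma~\ref{L:flux}, $E_\nu$ has measure at most $C_y\kappa$. By Fatou's lemma, the lines that belong to $E_\nu$ for all large $\nu$ also form a set of measure at most $C_y\kappa$.

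Consider a regular line outside this set, of finite flat length near infinity. For infinitely many $\nu$, it contains an arc that joins $\Sigma_{k_\nu}$ to $\Sigma_{k'_\nu}$, stays between these circles and meets no slit. On this arc $\theta$ is continuous and equals $\theta_\nu+o(1)$ for some constant $\theta_\nu$, as $\nu\to\infty$. At the points where the arc meets $\Sigma_k$, $k_\nu\leq k\leq k_\nu'$, we thus have
\[
\cos\beta=\cos(\theta_\nu-\alpha_k)+o(1)\,,\qquad h=\cos(\theta_\nu-\alpha_k)+o(1)\,.
\]
The angles $\alpha_k$ sweep an interval of length $\kappa$ in steps that tend to zero. So both quantities oscillate on the arc by at least $1-\cos(\kappa/2)-o(1)$. Hence neither $h$ nor $\beta$ has a limit along the line. As $\iota$ is injective, the line has no limit in $\widehat M$. Letting $\kappa\to0$ proves (i).
\end{proof}

In the two lemmas, $w$ is any harmonic function outside a compact set such that $|w|\leq CG$. We denote by $v_k$ the restriction of $w/G$ to $\Sigma_k$, and by
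\[
P_kf(\theta):=\tfrac12\big(f(\theta)+f(2\alpha_k-\theta)\big)
\]
the even part of $f$ with respect to the $k$-th mirror. The index $k$ is large, and constants may depend on $w$.

\begin{lemma}\label{L:profile}
There is a continuous function $v$ on $[0,\pi]$ such that $w/G-v(\beta)$ tends to zero at infinity. Moreover,
\begin{equation}\label{L1}
\|v_k-P_kv_k\|_{L^1}\leq C\delta_{k-1}\qquad\text{whenever $k-1$ is late.}
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $|w|\leq G$. Split $w=w^++w^-$ on $\{s'_{k+1}\leq G\leq s_{k-1}\}$ by means of the $k$-th mirror.

We first approximate $P_kv_k$ by a function with controlled derivatives. Let $\hat w$ be the harmonic function on the uncut band $\{0<t<s_{k-1}\}$ that equals $w^+$ for $t=s_{k-1}$ and vanishes for $t=0$. Then $|\hat w|\leq t$, and $|\hat w-w^+|\leq2s_k'$ for $s_k'\leq t\leq s_{k-1}$. By odd reflection, $\hat w$ is harmonic and bounded by $s_{k-1}$ for $|t|<s_{k-1}$. By interior estimates, the even function
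\[
f(\theta):=\frac{\hat w(\tau_k,\theta)}{\tau_k}=\int_0^1\hat w_t(\lambda\tau_k,\theta)\,\dd\lambda
\]
satisfies $|f^{(i)}|\leq Cs_{k-1}^{-i}$ for $i=1,2$. Also $|f|\leq1$ and $|f-P_kv_k|\leq2\ep_k$.

Apply Lemma~\ref{L:barrier}(ii) to $w^+$ in $\{s'_{k+1}<G<\tau_k\}$, with $H=2\ep_kG+2s'_{k+1}$. Here $Q\leq Cs_{k-1}^{-2}(\ep_ks_{k-1}^2+\tau_k^2)\leq C\ep_k$. Using~\eqref{Ff} and~\eqref{scales}, we get $|w^+/G-P_kv_k|\leq C\ep_k$ on the closed $k$-th block.

The odd part satisfies~\eqref{odd}. By the maximum principle, it also satisfies $|w^-|\leq G\sup|v_k-P_kv_k|+s'_{k+1}$ on the block. Therefore
\begin{align}
\sup|v_{k+1}-P_kv_k|&\leq C\ep_k\,,\label{transfer}\\
|w/G-P_kv_k|&\leq\sup|v_k-P_kv_k|+C\ep_k\quad\text{on the $k$-th block.}\label{block}
\end{align}

We now pass to the turning frame. Let $\tilde v_k(\vartheta):=(P_kv_k)(\alpha_k+\vartheta)$, which is an even function, and define
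\[
A_kf(\vartheta):=\frac{f(\vartheta+\delta_k)+f(\vartheta-\delta_k)}2\,,\qquad D_kf(\vartheta):=\frac{f(\vartheta+\delta_k)-f(\vartheta-\delta_k)}2\,.
\]
By~\eqref{transfer}, we have uniformly in $\vartheta$
\begin{equation}\label{rec}
\tilde v_{k+1}=A_k\tilde v_k+O(\ep_k)\,,\qquad(v_{k+1}-P_{k+1}v_{k+1})(\alpha_{k+1}+\cdot)=D_k\tilde v_k+O(\ep_k)\,.
\end{equation}
The operators $A_k$ are contractions in the supremum norm. They commute with differentiation, and $\sup|A_kf-f|\leq\delta_k^2\sup|f''|$. Since $\sum\delta_k^2<\infty$, the products $A_{k-1}\cdots A_jf$ converge uniformly as $k\to\infty$, first for smooth $f$ and then for continuous $f$.

As $\tilde v_k=A_{k-1}\cdots A_j\tilde v_j+O(\ep_j)$ for all $k>j$, the sequence $(\tilde v_k)$ converges uniformly to a continuous even function $v$. By~\eqref{rec}, $\sup|v_k-P_kv_k|\to0$. The first claim now follows from~\eqref{block}.

For the second claim we show that, if $k$ is late and $1\leq j\leq k$, then
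\begin{equation}\label{mult}
|\sin\ell\delta_k|\prod_{i=j}^{k-1}|\cos\ell\delta_i|\leq2j\delta_k\qquad\text{for all }\ell\in\ZZ\,.
\end{equation}
Let $\delta_k=2^{-\nu}\pi$. Each $\delta_i$ with $i\leq k$ is a multiple of $\delta_k$, so the left-hand side has period $2^\nu$ in $\ell$. We may thus assume that $|\ell|\leq2^{\nu-1}$.

If $|\ell|\leq j$, the bound $|\sin\ell\delta_k|\leq|\ell|\delta_k$ suffices. Otherwise choose $\mu\leq\nu$ with $2^{\mu-2}<|\ell|\leq2^{\mu-1}$. The indices $i$ with $2^\mu\leq i<3\cdot2^{\mu-1}$ lie in $[j,k-1]$, because $k$ is late. There are at least $|\ell|$ of them, and they satisfy $\pi/4<|\ell|\delta_i\leq\pi/2$. So the left-hand side is at most $|\ell|\,2^{-|\ell|/2}\delta_k\leq2\delta_k$. This proves~\eqref{mult}.

In terms of Fourier multipliers, \eqref{mult} says that $D_kA_{k-1}\cdots A_j$ has norm at most $2j\delta_k$ on $L^2$. Iterating~\eqref{rec} from a fixed large index $j_0$, we obtain for late $k$
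\[
\|D_k\tilde v_k\|_{L^2}\leq C\delta_k\Big(j_0+\sum_{j\geq j_0}(j+1)\ep_j\Big)\leq C\delta_k\,.
\]
As $\ep_k\leq\delta_k$, the second relation in~\eqref{rec} gives~\eqref{L1}.
\end{proof}

\begin{lemma}\label{L:flux}
If $k-1$ is late, the integral of $|\pd_{\mathrm n}w|$ over the glued slits of the $k$-th shell is at most $C\delta_{k-1}$.
\end{lemma}
\begin{proof}
The glued slits are fixed by the mirror, so $\pd_{\mathrm n}w=\pd_{\mathrm n}w^-$ and $w^-=0$ on them. Let $U$ be the band $\{s'_{k+1}<t<\tau_k\}$ with these slits removed. Let $W$ be the harmonic function in $U$ that vanishes on the slits and equals $|w^-|$ on the two boundary circles. Then $|w^-|\leq W$, so $|\pd_{\mathrm n}w^-|\leq\pd_{\mathrm n}W$ on the banks, with the normal pointing into $U$.

Let $\omega$ be the harmonic measure of the slits in $U$. The slits lie in $\{s_k<t<s'_k\}$. Comparison with affine functions of $t$ shows that $\pd_{\mathrm n}\omega\leq2/\tau_k$ on $\{t=\tau_k\}$ and $\pd_{\mathrm n}\omega\leq2/s_k$ on $\{t=s'_{k+1}\}$. Green's formula applies, since the gradients have only inverse square root singularities at the tips. It gives
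\[
\int_{\text{banks}}\pd_{\mathrm n}W=\int_{\text{circles}}|w^-|\,\pd_{\mathrm n}\omega\leq2\|v_k-P_kv_k\|_{L^1}+C\,\frac{s'_{k+1}}{s_k}\,.
\]
We conclude by~\eqref{L1} and~\eqref{scales}.
\end{proof}

\section{Conformally flat metrics with divergent Green's lines}\label{S:conformal}

From now on $n\geq3$. Our polarizers will have metrics $g=\sigma^{2/(n-2)}g_0$, whose harmonic functions are the solutions of $\Div_{g_0}(\sigma\nabla_{g_0}u)=0$. The factor $\sigma$ will be very large on thin rings around the axis, which then act as conductors, as in~\cite[Theorem~5.1]{EP12}. Each ring needs a coating that leaves the Green's function unchanged outside it. The cross section of a coated ring is given by the next lemma.

\begin{lemma}\label{L:coat}
There is $c_0>0$ with the following property. For each $\Lambda>0$ there are a diffeomorphism $\Phi=(X,Y)$ of $\RR^2$ and a smooth function $\gamma\geq c_0$ such that:
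\begin{enumerate}
\item $\Phi$ is the identity and $\gamma=1$ outside a compact subset of the unit disk.
\item $\gamma\geq\Lambda$ on the disk of radius $1/3$.
\item $\nabla Y=\gamma\,(\nabla X)^\perp$, where $\perp$ is the rotation by $\pi/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use polar coordinates $(\mathrm e^{-r},\vartheta)$. Let $a(r)\geq1$ be a smooth function that equals $1$ for $r\leq1/4$ and for $r\geq1$. Set
\[
X:=\exp\Big(-\int_0^ra\Big)\cos\vartheta\,,\qquad Y:=\exp\Big(-\int_0^r\frac1a\Big)\sin\vartheta\,,
\]
\[
\gamma:=\frac1a\exp\int_0^r\Big(a-\frac1a\Big)\,.
\]
Properties (i) and (iii) follow by direct computation. The map $\Phi$ is linear near the origin, sends concentric circles to nested ellipses and has Jacobian $\gamma|\nabla X|^2>0$. So it is a diffeomorphism.

Fix a smooth function $a_*\geq1$ on $(-\infty,1)$ with $a_*=1$ for $r\leq1/4$ and $a_*=1/(1-r)$ for $r\geq1/2$. Given $0<\lambda<1/4$, choose $a$ so that $1\leq a\leq a_*$, with $a=a_*$ for $r\leq1-2\lambda$ and $a=1$ for $r\geq1-\lambda$.

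For $0\leq r\leq1-2\lambda$ we have $\int_0^r(a-1/a)\geq\log a(r)-C$. For $r\geq1-2\lambda$ this integral is at least $\log(1/\lambda)-C$, while $a\leq1/\lambda$. Thus $\gamma\geq c_0$ everywhere and $\gamma\geq c_0/\lambda$ for $r\geq1$, with $c_0$ independent of $\lambda$. Taking $\lambda$ small gives (ii).
\end{proof}

\begin{proposition}\label{P:rings}
Let $\ep>0$ and $e\in\SS$. For every sufficiently small $s$, there is a metric on the ball, conformal to $g_0$, which is an $\ep$-polarizer with axis $e$ and levels $(s,2s,3s)$. Its function $G$ has no critical points.
\end{proposition}
\begin{proof}
Write $\xi=e\cos\phi+\omega\sin\phi$, where $\phi\in[0,\pi]$ and $\omega$ lies in the unit sphere $\SS^{n-2}$ of $e^\perp$. If $\sigma$ and $u$ depend only on $\zeta:=(x,\phi)$, then $u$ is harmonic for $g=\sigma^{2/(n-2)}g_0$ when
\[
\Div(\sigma\varpi\nabla u)=0\,,\qquad\varpi:=\Big(\frac{\sin\phi}{\sinh x}\Big)^{n-2}\,.
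\]
Here the operators are those of the Euclidean $\zeta$-plane.

Assume that $x(3s)\leq1$, and let $x_*:=x(2s)$. Take $d:=\pi/(4m)$, with $m$ so large that $6d\leq x_*$ and the strip $\{|x-x_*|\leq3d\}$ lies in $\{s<t<3s\}$. For $1\leq i<m$, let $D_i$ be the disk of radius $d$ centered at $\zeta_i:=(x_*,\phi_i)$, where $\phi_i:=4di$. Take $\Phi$ and $\gamma$ from Lemma~\ref{L:coat} with $\Lambda=d^{-2}$. On $D_i$ define
\[
\Psi(\zeta):=\zeta_i+d\,\Phi\Big(\frac{\zeta-\zeta_i}d\Big)\,,\qquad\Gamma(\zeta):=\gamma\Big(\frac{\zeta-\zeta_i}d\Big)\,,
\]
and let $\Psi$ be the identity and $\Gamma=1$ elsewhere. Writing now $\Psi=(X,Y)$, we set
\[
\sigma:=\Gamma\,\frac{\varpi\circ\Psi}{\varpi}\,,\qquad G:=t(X)\,.
\]
Outside the disks, $\sigma=1$ and $G=t$. The map $\Psi$ preserves each $D_i$, where $\varpi$ varies by a bounded factor. Therefore, with $c=c(n)$,
\begin{equation}\label{sigma}
\sigma\geq c\ \text{ everywhere}\,,\qquad\sigma\geq c\,d^{-2}\ \text{ where }|\zeta-\zeta_i|\leq d/3\,.
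\end{equation}

\emph{Condition \textup{(P1)}.} By Lemma~\ref{L:coat}(iii),
\[
\sigma\varpi\nabla G=\sin^{n-2}Y\;\Gamma\nabla X=-\sin^{n-2}Y\,(\nabla Y)^\perp\,.
\]
This field is divergence free, so $G$ is harmonic. It has no critical points, as $\nabla X\neq0$. The functions $Y$ and $\omega$ are constant along its gradient lines, and $Y=\phi$ outside the disks. So every line leaves the shell with the value of $\xi$ that it had on entering.

\emph{Condition \textup{(P2)}.} Let $0\leq\chi_i\leq1$ equal $1$ near $\overline{D_i}$ and be supported in $\{|\zeta-\zeta_i|<2d\}$, with derivatives of order $j\leq2$ bounded by $Cd^{-j}$. For a zonal function $f=f(\phi)$ with $\|f\|_{C^2}\leq1$, set
\[
F:=f+\sum_i\chi_i\,\big(f(\phi_i)-f\big)\,.
\]
On each disk $F$ is constant, so $F$ and $GF$ are harmonic there. Elsewhere $g=g_0$ and $G=t$. On the supports of the cutoffs, the first derivatives of $F$ are bounded by $C$. Its second derivatives are bounded by $C/d$, and so are $|\cot\phi|$, $\coth x$ and $t'(x)/t(x)$. By~\eqref{Lap}, the inequality in (P2) holds with a function $q\leq Cb/d$ supported in $\{|x-x_*|\leq3d\}$.

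By~\eqref{bt}, $\int q\,t\,\dd t\leq Cx_*$, with $C$ independent of $d$. This is less than $\ep$ if $s$ is small. We fix such an $s$.

\emph{Condition \textup{(P3)}.} The mirrors are isometries, since $\sigma$ depends only on $\zeta$. We claim that, given $0<\ep'<1$, the following holds for small $d$: every odd harmonic function with $|u|\leq1$ on the shell satisfies $|u|\leq\ep'$ on $\{G=2s\}$. As $G\leq3s$ on the shell, this claim with $\ep'\leq\ep/2$ gives both parts of (P3).

Suppose that it fails for functions $u_d$ along a sequence $d\to0$. Constants may now depend on $s$. Take a fixed cutoff function of $x$, supported in the open shell and equal to $1$ on a neighborhood $\Omega$ of the sphere $\{x=x_*\}$. For small $d$, we have $\sigma=1$ on the support of its gradient. Caccioppoli's inequality then gives
\begin{equation}\label{energy}
\int_\Omega\sigma\,|\nabla_{g_0}u_d|_{g_0}^2\,\dd V_{g_0}\leq C\,.
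\end{equation}
By~\eqref{sigma}, $(u_d)$ is bounded in $H^1(\Omega)$. Pass to a subsequence that converges to a function $u$ weakly in $H^1(\Omega)$, and locally uniformly in the open shell away from $\{x=x_*\}$. Off this sphere, $u$ is $g_0$-harmonic and $|u|\leq1$. The traces $u_d(x_*,\cdot)$ converge to $u(x_*,\cdot)$ in $L^2(\SS)$.

Let $E_d\subset\SS$ be the set where $|\phi-\phi_i|<d/5$ for some $i$, and let
\[
Z_d:=\{|x-x_*|<d/5\,,\ \xi\in E_d\}\,.
\]
On $Z_d$ we have $\sigma\geq cd^{-2}$. Being odd, $u_d$ has mean zero on each sphere $\{\zeta=\text{const}\}$. Poincar\'e's inequality on $\SS^{n-2}$ and~\eqref{energy} therefore yield $\int_{Z_d}u_d^2\leq Cd^2$. The $H^1$ bound also gives $\|u_d(x,\cdot)-u_d(x_*,\cdot)\|^2_{L^2(\SS)}\leq Cd$ for $|x-x_*|<d$. Averaging in $x$, we obtain
\[
\int_{E_d}u_d(x_*,\xi)^2\,\dd\xi\leq Cd\,.
\]
The indicator function of $E_d$ tends weakly to the constant $1/10$. Hence $u(x_*,\cdot)=0$.

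The maximum principle on each half of the shell now gives $|u|\leq|t-2s|/s$. So for small $d$ we have $|u_d|\leq\ep'$ on the two spheres $\{t=2s\pm\ep's/2\}$. By the maximum principle, the same bound holds in the region between them, which contains $\{G=2s\}$. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ball}]
Form a chain with the polarizers of Proposition~\ref{P:rings} and any axes satisfying~\eqref{axes}. It is the unit ball with a smooth complete metric conformal to $g_0$, and hence to the Euclidean metric. Its Green's function $G$ tends to zero at infinity and has no critical points, so every line is regular. The remaining statements follow from Theorem~\ref{T:chain}(iii).
\end{proof}

\begin{remark}
Both constructions let a harmonic function communicate between distant points of a level set of $G$, through handles in one case and through conductors in the other. Neither is available in a domain of $\RR^n$ with the Euclidean Laplacian. We do not know whether almost every Green's line converges in the Martin compactification of every such domain, even for $n=2$.
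\end{remark}

\end{document}
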